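\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ang}[1]{\langle #1 \rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\e}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sid}{Sid}

\title{Tensor powers of Sidon systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that if a bounded orthonormal system is a union of two Sidon systems, then its tensor cube is Sidon but its tensor square need not be. This answers a question of Pisier, who showed that four factors are enough and that one is not. The positive result is proved by averaging over translates and then rounding, and it applies to all randomly Sidon systems. We also show that the worst Sidon constant for the tensor square of such a union of $N$ functions is $(\log N)^{1+o(1)}$.
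\end{abstract}

\section{Introduction} \label{sec:intro}

Two of the central results on lacunary Fourier series are the theorems of Drury~\cite{D70} and Rider~\cite{R75}. To state them, let $\varphi = (\varphi_j)$ be a system of bounded functions on a probability space $(T,\mu)$. It is {\it Sidon} with constant $\alpha$ if
\[
\sum_j |a_j| \le \alpha \Bigl\| \sum_j a_j \varphi_j \Bigr\|_\infty
\]
for all finitely supported complex sequences $(a_j)$. It is {\it randomly Sidon} with constant $\alpha$ if it satisfies the weaker inequality
\[
\sum_j |a_j| \le \alpha \, \EE_\e \Bigl\| \sum_j \e_j a_j \varphi_j \Bigr\|_\infty,
\]
where the $\e_j$ are independent uniform signs. By Jensen's inequality, a union of two systems which are Sidon with constant $\alpha$ is randomly Sidon with constant $2\alpha$.

\begin{theorem}[Drury, Rider] \label{thm:DR}
Every randomly Sidon set of characters on a compact abelian group is Sidon. In particular, the union of two Sidon sets of characters is Sidon.
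\end{theorem}

Our subject is what becomes of this theorem when the characters are replaced by an arbitrary orthonormal system which is {\it $M$-bounded}, meaning that $\|\varphi_j\|_\infty \le M$ for all $j$. The right notion in this generality was introduced by Bourgain and Lewko~\cite{BL17}. A system is {\it $\otimes^k$-Sidon} if the functions
\[
\varphi_j^{\otimes k}(t_1,\dots,t_k) = \varphi_j(t_1) \cdots \varphi_j(t_k)
\]
form a Sidon system on $T^k$, and we write $\Sid_k(\varphi)$ for the best constant. For characters, this constant does not depend on $k$. For bounded orthonormal systems, the property becomes weaker as $k$ grows, but always implies that the system is randomly Sidon (see~\cite{BL17,P17}).

Bourgain and Lewko showed that a bounded orthonormal system which is subgaussian is $\otimes^5$-Sidon, though it need not be Sidon. Pisier~\cite{P17} lowered five to the optimal value two. Without the subgaussian hypothesis, he obtained the following extension of Theorem~\ref{thm:DR}.\footnote{Pisier defines randomly Sidon systems using Gaussian variables in place of signs. As he notes, the two definitions are equivalent for bounded systems.}

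\begin{theorem}[Pisier] \label{thm:pisier}
Every bounded orthonormal system which is randomly Sidon is $\otimes^4$-Sidon. In particular, this holds for every bounded orthonormal system which is a union of two Sidon systems.
\end{theorem}

In a later note~\cite{P17b}, Pisier asked whether four can be replaced by a smaller number $k$. He ruled out $k=1$ by constructing a union of this kind which is not Sidon. To our knowledge, the cases $k=2$ and $k=3$ have remained open. We decide both, beginning with $k=3$.

\begin{theorem} \label{thm:three}
Every $M$-bounded orthonormal system $\varphi$ which is randomly Sidon with constant $\alpha$ satisfies $\Sid_3(\varphi) \le 8 \alpha^3 M^{5/2}$.
\end{theorem}

\begin{corollary} \label{cor:union}
Every bounded orthonormal system which is a union of two Sidon systems is $\otimes^3$-Sidon.
\end{corollary}

A short construction with quasirandom Cayley graphs shows that Theorem~\ref{thm:three} fails for two factors.

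\begin{example} \label{ex:random}
Let $G$ be an elementary abelian $2$-group of order $n$ and let $\gamma = \sqrt{2\log(4n)/n}$. Let $\cF$ be the set of $f \colon G \to \{\pm 1\}$ whose Fourier coefficients, which are the normalized eigenvalues of the Cayley graph with weights $f(x-y)$, all have modulus at most $\gamma$. By Hoeffding's inequality, $\cF$ contains at least half of all sign patterns. Let $T$ be the disjoint union of $\cF$ and the dual group $\wh G$, each carrying uniform measure of total mass $1/2$. For $x \in G$, $f \in \cF$ and $\chi \in \wh G$, put
\[
\varphi_x(f) = \varphi'_x(f) = f(x), \qquad \varphi_x(\chi) = -\varphi'_x(\chi) = \chi(x).
\]
Since $\cF$ is invariant under multiplication by characters, these $2n$ functions are orthonormal. They are also randomly Sidon, with constant $8$. Indeed, for real $a_x$ and $a'_x$, the signs of the numbers $\e_x a_x + \e'_x a'_x$ (with ties broken by $\e_x$) are uniform and independent of their moduli, so they form an element of $\cF$ with probability at least $1/2$. This gives constant $4$ for real coefficients. However, $\sum_x (\varphi_x^{\otimes 2} - \varphi_x'^{\otimes 2})$ vanishes on $\cF^2$ and on $\wh G^2$, and is at most $2\gamma n$ in modulus elsewhere. Hence $\Sid_2 \ge 1/\gamma$.
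\end{example}

This example says nothing about unions, since it works by discarding all sign patterns which are neither characters nor quasirandom. Our second main result is that two factors are insufficient even for unions.

\begin{theorem} \label{thm:two}
There are absolute constants $M, c > 0$ such that, for every sufficiently large multiple $N$ of $4$, some $M$-bounded orthonormal system $\varphi$ of $N$ real functions is a union of two systems which are Sidon with constant $3$, and yet
\[
\Sid_2(\varphi) \ge \frac{c \log N}{\log \log N}.
\]
Moreover, there is an infinite bounded orthonormal system which is a union of two Sidon systems but is not $\otimes^2$-Sidon.
\end{theorem}

Thus the least number of factors in both parts of Theorem~\ref{thm:pisier} is three. The slow growth in Theorem~\ref{thm:two}, compared with Example~\ref{ex:random}, cannot be avoided.

\begin{theorem} \label{thm:upper}
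Let $\varphi$ be an $M$-bounded orthonormal system of $N \ge 3$ functions which is a union of two systems, each Sidon with constant $\alpha$. Then $\Sid_2(\varphi) \le C \log N \log \log N$, where $C$ depends only on $M$ and $\alpha$.
\end{theorem}

Our approach has parallels with the proof by Conlon and Zhao~\cite{CZ17} that small discrepancy forces a small second eigenvalue in Cayley graphs. Their argument, in the form suggested to them by Naor and Raghavendra, turns $L^2$ information into $L^\infty$ information in two steps. An eigenfunction is replaced by the vector of all its translates, and the resulting vector solution is rounded to a bounded one by Grothendieck's inequality. Pisier's question asks for a passage of the same kind, from orthogonality to a supremum norm. A similar translation step appears in Section~\ref{sec:three}. The inequality itself does not apply, since we must round to points of a given convex body and not to arbitrary signs. We therefore round by hand, using two devices by which it can be proved (see~\cite{B01}): Riesz products for Theorem~\ref{thm:three}, and truncated sums of independent variables for Theorem~\ref{thm:upper}. For Theorem~\ref{thm:two}, we prescribe a map through the eigenvalues of a Cayley graph and then show that it nearly preserves boundedness.

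Several other ingredients have a history. Convolution against Riesz products on an auxiliary group goes back to Drury and Rider, and a Gaussian version underlies Theorem~\ref{thm:pisier}. What saves a factor here is letting the Riesz product depend on a point of $T$. The slow logarithmic rotation in Section~\ref{sec:two} is adapted from the twisted Hilbert spaces of Kalton and Peck~\cite{KP79} and Kalton~\cite{K95}, and the passage from a cube to a small subset of it resembles the short code of Barak et al.~\cite{BGHMRS15}. The doubling argument in Section~\ref{sec:upper} is in the spirit of Enflo, Lindenstrauss, and Pisier~\cite{ELP75}.

\section{Bodies and rounding} \label{sec:bodies}

Let $\varphi = (\varphi_1,\dots,\varphi_N)$ be an $M$-bounded system. Its {\it body} $K \subseteq \CC^N$ is the closed absolutely convex hull of the essential range of the map $t \mapsto (\varphi_1(t),\dots,\varphi_N(t))$. All coordinates of all points of $K$ have modulus at most $M$. Taking absolutely convex hulls does not change the supremum of a multilinear form, so
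\begin{equation} \label{eq:body}
\Bigl\| \sum_j a_j \varphi_j^{\otimes k} \Bigr\|_\infty = \max_{x^{(1)},\dots,x^{(k)} \in K} \Bigl| \sum_j a_j x^{(1)}_j \cdots x^{(k)}_j \Bigr|.
\end{equation}
The case $k=1$, together with the separation theorem, gives the usual dual form of the Sidon property.

\begin{lemma} \label{lem:lift}
If $(\varphi_j)_{j \in I}$ is Sidon with constant $\alpha$, then every $\xi \in \CC^I$ with $\max_j |\xi_j| \le 1$ is the restriction to $I$ of a point of $\alpha K$.
\end{lemma}

Orthonormality will enter through a random point of $K$. Let $y = \zeta \cdot (\varphi_1(t),\dots,\varphi_N(t))$, where $t$ has law $\mu$ and $\zeta$ is an independent uniform element of $\{\pm 1, \pm \ii\}$. Then $y \in K$ almost surely and, if $\varphi$ is orthonormal,
\begin{equation} \label{eq:y}
\EE y_j = 0, \qquad \EE y_j y_l = 0, \qquad \EE y_j \ol{y_l} = \mathbf{1}_{j = l} \qquad \text{for all } j,l.
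\end{equation}

\medskip

We also need some notation for the group $W = \{\pm 1\}^m$, which we equip with the uniform probability measure. Its characters are $\chi_S(\omega) = \prod_{j \in S} \omega_j$ for $S \subseteq [m]$. For a scalar or vector-valued function $x$ on $W$, we write $\wh x(S) = \EE_\omega x(\omega) \chi_S(\omega)$. A function $\kappa \colon W \to \CC$ defines a Cayley graph with weights $\kappa(\omega \omega')$, which acts by convolution and has eigenvalue $\wh\kappa(S)$ at $\chi_S$. For $r \in [-1,1]^m$, the {\it Riesz product}
\[
\rho_r(\omega) = \prod_{j=1}^m (1 + r_j \omega_j)
\]
is a probability density with $\wh{\rho_r}(S) = \prod_{j \in S} r_j$. It is the law obtained by rounding each $r_j$ independently to a sign with mean $r_j$. The {\it multilinear extension} of $x$ to $[-1,1]^m$ is
\begin{equation} \label{eq:extension}
x(r) := \sum_S \wh x(S) \prod_{j \in S} r_j = \EE_\omega x(\omega) \rho_r(\omega).
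\end{equation}

\begin{lemma} \label{lem:round}
If $x$ maps $W$ into a convex set, then its multilinear extension maps $[-1,1]^m$ into the same set. If $x$ is scalar-valued, then all partial derivatives of the extension, of every order, are bounded by $\|x\|_\infty$.
\end{lemma}

\begin{proof}
The first statement is immediate from \eqref{eq:extension}. For the second, each partial derivative of $\rho_r$ with respect to $r$ is either zero or is obtained by replacing some factors $1 + r_j\omega_j$ by $\omega_j$. It therefore has $L^1$ norm at most $1$.
\end{proof}

\section{Three factors} \label{sec:three}

It is enough to prove Theorem~\ref{thm:three} for a finite system $\varphi_1,\dots,\varphi_N$. Let $K$ be its body and let $W = \{\pm 1\}^N$. We first encode the hypothesis in a single function on $W$.

\begin{lemma} \label{lem:minimax}
If $\varphi$ is randomly Sidon with constant $\alpha$, then there is an odd map $x = (x_1,\dots,x_N) \colon W \to K$ with $|\wh{x_j}(\{j\})| \ge 1/\alpha$ for all $j$.
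\end{lemma}

\begin{proof}
For every probability vector $(a_j)$,
\[
\max_{x \colon W \to K} \sum_j a_j \re \wh{x_j}(\{j\}) = \EE_\e \max_{z \in K} \re \sum_j \e_j a_j z_j = \EE_\e \Bigl\| \sum_j \e_j a_j \varphi_j \Bigr\|_\infty \ge \frac{1}{\alpha}.
\]
The maps from $W$ to $K$ form a compact convex set, so the minimax theorem gives a single $x$ with $\re \wh{x_j}(\{j\}) \ge 1/\alpha$ for all $j$. Replacing $x(\e)$ by $(x(\e) - x(-\e))/2$ does not change these coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Fix $a \in \CC^N$ and let $\delta = \| \sum_j a_j \varphi_j^{\otimes 3} \|_\infty$. Take $x$ from Lemma~\ref{lem:minimax} and put $c_j = \wh{x_j}(\{j\})$. We replace $x_j(\omega)$ by the vector $(x_j(\e\omega))_{\e \in W}$ of translates (compare~\cite{CZ17}). The bilinear pairing of the vectors at $\omega$ and $\omega'$ depends only on $\omega\omega'$. These pairings therefore form a weighted Cayley graph, given by
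\[
\kappa_j(\omega) = \EE_\e x_j(\e) x_j(\e \omega) = \sum_{|S| \text{ odd}} \wh{x_j}(S)^2 \chi_S(\omega).
\]
By Parseval's identity, the moduli of its eigenvalues sum to at most $M^2$. Since $x(\e)$ and $x(\e\omega)$ lie in $K$, it follows from \eqref{eq:body} and Lemma~\ref{lem:round} that
\begin{equation} \label{eq:rounded}
\Bigl| \sum_j a_j \kappa_j(r) y_j \Bigr| \le \delta \qquad \text{for all } r \in [-1,1]^N \text{ and } y \in K.
\end{equation}

Now let $y$ be the random point from \eqref{eq:y}. Choose $z_j$ of modulus $1$ with $a_j c_j^2 z_j = |a_j| |c_j|^2$ and, for a parameter $0 < \theta \le 1$, set
\[
r_l = \frac{\theta}{M} \re (z_l \ol{y_l}).
\]
Then $|r_l| \le \theta$, and \eqref{eq:y} gives $\EE r_l y_j = \frac{\theta}{2M} z_j \mathbf{1}_{j=l}$. Thus, of the linear terms in $\kappa_j(r)$, only $c_j^2 r_j$ is correlated with $y_j$. The remaining terms have degree at least three and $\EE |y_j| \le 1$, so
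\[
\Bigl| \EE \kappa_j(r) y_j - \frac{\theta}{2M} c_j^2 z_j \Bigr| \le \theta^3 M^2.
\]
Averaging \eqref{eq:rounded} over $y$, we obtain
\[
\delta \ge \Bigl( \frac{\theta}{2M\alpha^2} - \theta^3 M^2 \Bigr) \sum_j |a_j|.
\]
Since $M \ge 1$ and $\alpha M \ge 1$, we may take $\theta = 1/(2\alpha M^{3/2})$. The factor in brackets is then $1/(8\alpha^3 M^{5/2})$, as required.
\end{proof}

\section{Two factors} \label{sec:two}

In Example~\ref{ex:random}, a point of $T$ may be viewed as a pair $(f, Uf)$, where $Uf = -f$ on one spanning family, $Uf = f$ on another, and $U$ almost preserves inner products. To make both halves Sidon, we need such a map $U$, and an approximate inverse, which are defined on all bounded functions and have bounded values. We will obtain them by rotating the coefficients of $f$ through angles that vary slowly with $f$.

Throughout this section, $n$ is sufficiently large, implied constants are absolute, and $e(s) = e^{2\pi \ii s}$. We fix
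\[
m = n^6, \quad d = \lceil \log_2 \log n \rceil, \quad L = \frac{\log n}{100 d}, \quad B = n^{1/50}, \quad \tau = n^{-1/10}, \quad \gamma = n^{-2/5}, \quad \lambda = 6e^{2\pi}.
\]
Norms and inner products on $[n]$ are taken with respect to the uniform probability measure. Let $W = \{\pm 1\}^m$ and write $\|P\|_A = \sum_S |\wh P(S)|$ for functions $P$ on $W$. Given a map $\omega \colon [n] \to W$, we put $h_S = \chi_S \circ \omega$ and $h_j = h_{\{j\}}$. We also put $e_t(x) = e(tx/n)$ for $t, x \in [n]$.

\begin{lemma} \label{lem:sample}
There is a map $\omega \colon [n] \to W$ with the following properties.
\begin{itemize}
\item[(a)] $|\ang{e_t, h_S}| \le \gamma$ whenever $t \in [n]$ and $1 \le |S| \le 2d$.
\item[(b)] $|\EE_{j \in [m]} h_j(x) h_j(x')| \le n^{-2}$ whenever $x \ne x'$.
\item[(c)] Let $\Phi(s)$ be either $|s|$ or $(|s| - \lambda)_+^2$. For every $P \colon W \to \RR$ of degree at most $d$ with $\|P\|_A \le 4B$,
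\[
\bigl| \EE_{x \in [n]} \Phi(P(\omega(x))) - \EE_W \Phi(P) \bigr| \le \gamma B^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose the points $\omega(x)$ independently and uniformly. By Hoeffding's inequality, each instance of (a) fails with probability at most $4\exp(-n^{1/5}/4)$, and each instance of (b) with probability at most $2\exp(-n^2/2)$. There are $\exp(O(d \log n))$ instances in total, so (a) and (b) hold with probability $1 - o(1)$.

For (c), we use the contraction principle~\cite[Theorem 4.12]{LT91}: if $\Phi$ is $C$-Lipschitz with $\Phi(0) = 0$ and $Z \subseteq \RR^n$ is bounded, then
\[
\EE_\e \sup_{z \in Z} \Bigl| \sum_x \e_x \Phi(z_x) \Bigr| \le 2C \, \EE_\e \sup_{z \in Z} \Bigl| \sum_x \e_x z_x \Bigr|.
\]
Our functions $P$ take values in $[-4B,4B]$, where both choices of $\Phi$ are $8B$-Lipschitz. By symmetrization and contraction, the expected supremum over $P$ of the left-hand side of (c) is at most
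\[
O(B^2) \, \EE \max_{|S| \le d} \Bigl| \frac1n \sum_x \e_x h_S(x) \Bigr| = O\Bigl( B^2 \sqrt{\frac{d \log m}{n}} \Bigr) = o(\gamma B^2).
\]
Markov's inequality now shows that (c) also holds with probability $1 - o(1)$.
\end{proof}

Fix such an $\omega$. From now on, $f$ and $f'$ denote functions from $[n]$ to $\CC$ of modulus at most $2$, and we write $\wh f(S) = \ang{f, h_S}$. Let $\cS$ be a family of subsets of $[m]$, each of size at most $d$. By (a) with $t = n$, the Gram matrix of $(h_S)_{S \in \cS}$ is within $\gamma |\cS|$ of the identity in spectral norm. In particular,
\begin{equation} \label{eq:bessel}
\sum_{S \in \cS} |\wh f(S)|^2 \le 2\|f\|_2^2 \le 8 \qquad \text{if } |\cS| \le 1/\gamma.
\end{equation}
Define the {\it large spectrum} of $f$ by
\[
\cL(f) = \{ S \subseteq [m] : 1 \le |S| \le d, \ |\wh f(S)| \ge \tau \}.
\]
It has at most $8/\tau^2$ members, as otherwise a subfamily of size $\lfloor 8/\tau^2 \rfloor + 1 \le 1/\gamma$ would violate \eqref{eq:bessel}. Hence \eqref{eq:bessel} applies to $\cL(f)$, and the {\it influences}
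\[
w_j(f) = \sum_{S \in \cL(f) :\, j \in S} 2^{1-|S|} |\wh f(S)|^2
\]
satisfy $\sum_j w_j(f) \le 8$. Let
\[
r_j(f) =
\begin{cases}
0 & \text{if } w_j(f) \le e^{-L}, \\
\frac12 + \frac{1}{2L} \log w_j(f) & \text{if } e^{-L} < w_j(f) < 1, \\
\frac12 & \text{if } w_j(f) \ge 1,
\end{cases}
\qquad \text{and} \qquad q_f(S) = \prod_{j \in S} r_j(f).
\]
The numbers $q_f(S)$ are the eigenvalues of the Cayley graph defined by $\rho_{r(f)}$. At most $8e^L$ of the $r_j(f)$ are nonzero, so the family $\cS(f) = \{S : |S| \le d,\ q_f(S) \ne 0\}$ has size at most $(9e^L)^d = 9^d n^{1/100} \le B$. For $\sigma \in \{-1,0,1\}$, define
\[
U_\sigma f = f + \sum_{S \in \cS(f)} \bigl( e(\sigma q_f(S)) - 1 \bigr) \wh f(S) h_S.
\]
Note that $U_0 f = f$ and $U_\sigma(-f) = -U_\sigma f$. The next two lemmas show that these maps almost preserve inner products and almost preserve boundedness.

\begin{lemma} \label{lem:isometry}
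For all $f$, $f'$ and all $\sigma, \sigma' \in \{0,1\}$,
\[
\ang{U_\sigma f, U_{\sigma'} f'} = \ang{U_{\sigma - 1} f, U_{\sigma' - 1} f'} + O(1/L).
\]
\end{lemma}

\begin{proof}
Let $\cS = \cS(f) \cup \cS(f')$. Since $q_f$ vanishes on $\cS \setminus \cS(f)$, the sum defining $U_\sigma f$ may be taken over $\cS$, and similarly for $f'$. Expand the inner product and replace the Gram matrix of $(h_S)_{S \in \cS}$ by the identity. By \eqref{eq:bessel}, this gives
\[
\ang{U_\sigma f, U_{\sigma'} f'} = \ang{f,f'} + \sum_{S \in \cS} \bigl( e(\sigma q_f(S) - \sigma' q_{f'}(S)) - 1 \bigr) \wh f(S) \ol{\wh{f'}(S)} + O(\gamma B)
\]
for all $\sigma, \sigma' \in \{-1,0,1\}$. Lowering both $\sigma$ and $\sigma'$ by one changes the argument of $e(\cdot)$ by $q_{f'}(S) - q_f(S)$. It therefore suffices to show that
\begin{equation} \label{eq:phase}
\sum_{S \in \cS} |q_f(S) - q_{f'}(S)| \, |\wh f(S)| \, |\wh{f'}(S)| = O(1/L).
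\end{equation}
The empty set contributes nothing, and the other sets outside $\cL(f) \cap \cL(f')$ contribute $O(\tau B)$ in total. Write $r_j, w_j$ and $r'_j, w'_j$ for the quantities associated with $f$ and $f'$. As $0 \le r_j, r'_j \le 1/2$, we have
\[
|q_f(S) - q_{f'}(S)| \le 2^{1-|S|} \sum_{j \in S} |r_j - r'_j|.
\]
By the Cauchy--Schwarz inequality, the sets in $\cL(f) \cap \cL(f')$ therefore contribute at most
\[
\sum_j |r_j - r'_j| \sqrt{w_j w'_j} \le \frac{1}{2L} \sum_{j :\, w_j w'_j > 0} \Bigl| \log \frac{w_j}{w'_j} \Bigr| \sqrt{w_j w'_j} \le \frac{1}{2L} \sum_j |w_j - w'_j| \le \frac{8}{L},
\]
where the middle step is the inequality between the geometric and logarithmic means. This proves \eqref{eq:phase}.
\end{proof}

Let $V_\sigma f$ be obtained from $U_\sigma f$ by moving each value to the nearest point of the disc of radius $2\lambda + 2$ about the origin.

\begin{lemma} \label{lem:bounded}
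$\|V_\sigma f - U_\sigma f\|_2 = O(1/\log n)$ for all $f$ and $\sigma$.
\end{lemma}

\begin{proof}
We first transfer $f$ to the group $W$. If $P$ is a real linear combination of the characters $\chi_S$ with $S \in \cS(f)$, then $\|P\|_A \le B \|P\|_1$. By Lemma~\ref{lem:sample}(c) and homogeneity,
\[
\|P \circ \omega\|_1 \le \|P\|_1 + \gamma B \|P\|_A \le 2 \|P\|_1.
\]
The functionals $P \mapsto \ang{\re f, P \circ \omega}$ and $P \mapsto \ang{\im f, P \circ \omega}$ thus have norm at most $4$ on this subspace of $L^1(W)$. Applying the Hahn--Banach theorem to each, we find $F \colon W \to \CC$ with $\|F\|_\infty \le 6$ and $\wh F(S) = \wh f(S)$ for all $S \in \cS(f)$.

Let $Q$ be convolution with $\rho_{r(f)}$ and put $H = \exp(2\pi \ii \sigma Q) F - F$. Since $Q$ is a contraction on $L^\infty(W)$, the power series for the exponential gives $\|H\|_\infty \le 6e^{2\pi} = \lambda$. On the other hand, reading off eigenvalues,
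\[
\wh H(S) = \bigl( e(\sigma q_f(S)) - 1 \bigr) \wh F(S).
\]
Now let $P$ be the part of $H$ of degree at most $d$. Then $U_\sigma f = f + P \circ \omega$ and $\|P\|_A \le 4B$. Since $q_f(S) \le 2^{-|S|}$, Parseval's identity gives $\|H - P\|_2 = O(2^{-d}) = O(1/\log n)$. Hence, by Lemma~\ref{lem:sample}(c),
\[
\EE_{x \in [n]} \bigl( |\re P(\omega(x))| - \lambda \bigr)_+^2 \le \|H - P\|_2^2 + \gamma B^2 = O(1/\log^2 n),
\]
and the same holds for the imaginary part. So $U_\sigma f$ is within $O(1/\log n)$ in $L^2$ of a function of modulus at most $2\lambda + 2$, and $V_\sigma f$ is the nearest such function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $N = 4n$ and $Z = \{\pm 1 \pm \ii\}$. We begin by evaluating $V_1$ on two families. If $f = \zeta h_j$ with $\zeta \in Z$, then Lemma~\ref{lem:sample}(a) shows that $\{j\}$ is the only member of $\cL(f)$. So $r_j(f) = 1/2$, all other $r_l(f)$ vanish, and $V_1 f = U_1 f = -f$. If $f = \zeta e_t$, then $\cL(f)$ is empty and $V_1 f = U_1 f = f$.

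Let $\cF$ consist of all functions from $[n]$ to $Z$, together with the functions $\zeta e_t$. Put $T = \cF \times \{0,1\}$ and define $z \colon T \to \CC^{2n}$ by
\[
z(f,\sigma) = (V_{\sigma - 1} f, V_\sigma f).
\]
Let $\psi_1,\dots,\psi_{2n}$ be the real and imaginary parts of the first $n$ coordinates of $z$, and let $\psi_{2n+1},\dots,\psi_{4n}$ be those of the last $n$. These functions are bounded by $2\lambda + 2$. Since $V_0 f = f$, the first half takes every sign pattern at points with $\sigma = 1$, and the second half does so at points with $\sigma = 0$. Let $a_\nu = 1$ for $\nu \le 2n$ and $a_\nu = -1$ otherwise. By Lemmas~\ref{lem:isometry} and~\ref{lem:bounded},
\begin{equation} \label{eq:small}
\sum_\nu a_\nu \psi_\nu(f,\sigma) \psi_\nu(f',\sigma') = n \re \bigl( \ang{V_{\sigma-1} f, V_{\sigma'-1} f'} - \ang{V_\sigma f, V_{\sigma'} f'} \bigr) = O(n/L)
\end{equation}
at every point of $T^2$.

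It remains to choose a measure. Let $\mu_0$ be the law of $(f,1)$, where $f$ is equally likely to be $\zeta h_j$ or $\zeta e_t$, with $\zeta \in Z$, $j \in [m]$ and $t \in [n]$ independent and uniform. In the first case $z = (f,-f)$, and in the second $z = (f,f)$. We have $\EE \zeta^2 = 0$ and $|\zeta|^2 = 2$. By Lemma~\ref{lem:sample}(b) and the orthogonality of the $e_t$, it follows that $\EE z z^{\mathsf T} = 0$ and that $\EE z z^* - 2I$ has entries $O(n^{-2})$. Let $\mu$ be the mixture of $\mu_0$ and the uniform measure on $T$ with weights $1 - n^{-2}$ and $n^{-2}$. Then every point of $T$ has positive mass, and the Gram matrix $\Sigma$ of $(\psi_\nu)$ in $L^2(\mu)$ differs from $I$ by $O(n^{-2})$ in each entry.

The operator norm of $\Sigma - I$ on $\ell_\infty^{4n}$ is thus $O(1/n)$, and by the binomial series so is that of $\Sigma^{-1/2} - I$. The system $\varphi = \Sigma^{-1/2} \psi$ is therefore orthonormal, with $\|\varphi_\nu - \psi_\nu\|_\infty = O(1/n)$ for all $\nu$. Each half of $\varphi$ is Sidon with constant $3/2$ for real coefficients, and hence with constant $3$ for complex ones. Replacing $\psi$ by $\varphi$ changes the left-hand side of \eqref{eq:small} by $O(1)$. Since $\sum_\nu |a_\nu| = 4n$, we conclude that $\Sid_2(\varphi) = \Omega(L) = \Omega(\log N/\log\log N)$.

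For the infinite system, place these examples, one for each large $n$, on the factors of a product space. Each example has a symmetric joint distribution, because $\mu$ is invariant under $f \mapsto -f$. The combined system is therefore orthonormal. The supremum norm of a sum of independent symmetric real variables is the sum of their supremum norms, so the first halves together form a Sidon system with constant $3$, as do the second halves. The combined system is not $\otimes^2$-Sidon, as it has finite subsystems with $\Sid_2$ arbitrarily large.
\end{proof}

\section{A logarithmic bound} \label{sec:upper}

The map constructed above changes gradually over about $\log N$ scales. We now show that no more scales are available. We pass from the random point $y$ to a nearly Gaussian vector by repeated doubling, rounding back to the body at each step.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
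Implied constants may now depend on $M$ and $\alpha$. We may assume that $N$ is large, since the orthonormality of the $\varphi_j^{\otimes 2}$ gives $\Sid_2(\varphi) \le \sqrt N$. Let $K$ be the body of $\varphi$. Fix $a \in \CC^N$ with $\sum_j |a_j| = 1$ and let $\delta = \|\sum_j a_j \varphi_j^{\otimes 2}\|_\infty$. Let $[N] = I \cup J$ be the partition into Sidon systems, labelled so that $\sum_{j \in J} |a_j| \ge 1/2$. For $x, x' \in \CC^N$, write
\[
|x|_I = \sum_{j \in I} |a_j x_j|, \qquad |x|_J = \sum_{j \in J} |a_j x_j|, \qquad \ang{x,x'}_J = \sum_{j \in J} |a_j| x_j \ol{x'_j}.
\]
Given $x$, Lemma~\ref{lem:lift} provides $x' \in \alpha K$ with $a_j x_j x'_j = |a_j x_j|$ for all $j \in J$. Applying \eqref{eq:body} to this pair, we see that
\begin{equation} \label{eq:graph}
|x|_J \le \alpha s \delta + \alpha M |x|_I \qquad \text{for all } s > 0 \text{ and } x \in sK.
\end{equation}

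Next we define the rounding map. Identify $\CC^I$ with $\RR^{2|I|}$. By Lemma~\ref{lem:lift}, each $\omega \in \{\pm 1\}^{2|I|}$ is the restriction to $I$ of some $v(\omega) \in 2\alpha K$. Extend $v$ multilinearly, so that $v(r)$ restricts to $r$ on $I$. Fix a smooth function $\beta \colon \RR \to [-1,1]$, with bounded first and second derivatives, such that $\beta(s) = s$ for $|s| \le 1/2$ and $\beta(s)$ always lies between $0$ and $s$. Let $\Lambda = 10 M \sqrt{\log\log N}$ and, for $x \in \CC^N$, put
\[
u(x) = \Lambda \, v\bigl( \beta(x_I/\Lambda) \bigr),
\]
where $x_I$ is the restriction of $x$ to $I$ and $\beta$ is applied to each real coordinate. By Lemma~\ref{lem:round}, $u$ takes values in $2\alpha\Lambda K$, and the second partial derivatives of its coordinates are $O(1)$. Moreover,
\begin{equation} \label{eq:trunc}
|u(x)_j - x_j| \le |x_j| \, \mathbf{1}_{|x_j| > \Lambda/2} \qquad \text{for all } j \in I.
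\end{equation}

Let $y^{(1)}, y^{(2)}, \dots$ be independent copies of the random point $y$ from \eqref{eq:y}, and set
\[
g^{(k)} = 2^{-k/2} \sum_{l=1}^{2^k} y^{(l)} \qquad \text{and} \qquad c_k = \EE \ang{u(g^{(k)}), g^{(k)}}_J.
\]
Hoeffding's inequality gives $\PP(|g^{(k)}_j| > s) \le 4\exp(-s^2/4M^2)$. Writing $\eta = (\log N)^{-2}$, we therefore have
\begin{equation} \label{eq:tail}
\EE |g^{(k)}_j| \, \mathbf{1}_{|g^{(k)}_j| > \Lambda/2} = O(\eta/\Lambda)
\end{equation}
for all $j$ and $k$. We show that $c_k$ starts large, changes slowly, and ends small.

First, $|y_j| \le M \le \Lambda/2$, so $u(y) - y$ vanishes on $I$. It lies in $O(\Lambda) K$, so \eqref{eq:graph} gives $|u(y) - y|_J = O(\Lambda\delta)$. As $\EE \ang{y,y}_J \ge 1/2$, we get
\begin{equation} \label{eq:start}
|c_0| \ge \tfrac12 - O(\Lambda\delta).
\end{equation}

Second, write $g^{(k+1)} = (g + g')/\sqrt2$, where $g$ and $g'$ are independent copies of $g^{(k)}$, and let
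\[
x = u(g^{(k+1)}) - \frac{u(g) + u(g')}{\sqrt 2}.
\]
Since $g$ and $g'$ are independent with mean zero, $c_{k+1} - c_k = \EE \ang{x, g^{(k+1)}}_J$. By \eqref{eq:trunc} and \eqref{eq:tail}, $\EE |x|_I = O(\eta/\Lambda)$. Also $x \in O(\Lambda) K$, so its coordinates are $O(\Lambda)$ and, by \eqref{eq:graph}, $\EE |x|_J = O(\Lambda\delta + \eta/\Lambda)$. Splitting each term according to whether $|g^{(k+1)}_j| \le \Lambda/2$ and using \eqref{eq:tail} again, we find that
\begin{equation} \label{eq:step}
|c_{k+1} - c_k| \le \frac{\Lambda}{2} \, \EE |x|_J + O(\eta) = O(\Lambda^2 \delta + \eta).
\end{equation}

Third, by the symmetry between the summands of $g^{(k)}$,
\[
c_k = 2^{k/2} \, \EE \ang{u(b + 2^{-k/2} y), y}_J,
\]
where $y = y^{(1)}$ and $b = g^{(k)} - 2^{-k/2} y$ is independent of $y$. Condition on $b$ and expand $u$ about $b$ by Taylor's theorem. The constant term contributes nothing, since $\EE y = 0$. As $u$ depends only on the coordinates in $I$, the linear term is a combination of the $y_l$ and $\ol{y_l}$ with $l \in I$. By \eqref{eq:y}, these are orthogonal to $y_j$ for $j \in J$, so the linear term also contributes nothing. Each coordinate of the remainder is $O(N^2 2^{-k})$, and hence $c_k = O(N^2 2^{-k/2})$.

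For $k = \lceil 6 \log_2 N \rceil$, we thus have $c_k = O(1/N)$. Combining this with \eqref{eq:start} and \eqref{eq:step} gives
\[
\tfrac12 \le O\bigl( (\Lambda^2 \delta + \eta) \log N \bigr) + O(1/N).
\]
Since $\eta \log N = o(1)$, it follows that $1/\delta = O(\Lambda^2 \log N) = O(\log N \log\log N)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGHMRS15}
B. Barak, P. Gopalan, J. H\aa stad, R. Meka, P. Raghavendra, and D. Steurer, Making the long code shorter, \emph{SIAM J. Comput.} \textbf{44} (2015), 1287--1324.

\bibitem{B01}
R. Blei, \emph{Analysis in integer and fractional dimensions}, Cambridge University Press, 2001.

\bibitem{BL17}
J. Bourgain and M. Lewko, Sidonicity and variants of Kaczmarz's problem, \emph{Ann. Inst. Fourier} \textbf{67} (2017), 1321--1352. arXiv:1504.05290.

\bibitem{CZ17}
D. Conlon and Y. Zhao, Quasirandom Cayley graphs, \emph{Discrete Anal.} 2017, Paper No.~6.

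\bibitem{D70}
S. W. Drury, Sur les ensembles de Sidon, \emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{271} (1970), 162--163.

\bibitem{ELP75}
P. Enflo, J. Lindenstrauss, and G. Pisier, On the ``three space problem'', \emph{Math. Scand.} \textbf{36} (1975), 199--210.

\bibitem{K95}
N. J. Kalton, An elementary example of a Banach space not isomorphic to its complex conjugate, \emph{Canad. Math. Bull.} \textbf{38} (1995), 218--222.

\bibitem{KP79}
N. J. Kalton and N. T. Peck, Twisted sums of sequence spaces and the three space problem, \emph{Trans. Amer. Math. Soc.} \textbf{255} (1979), 1--30.

\bibitem{LT91}
M. Ledoux and M. Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

\bibitem{P17}
G. Pisier, On uniformly bounded orthonormal Sidon systems, \emph{Math. Res. Lett.} \textbf{24} (2017), 893--932. arXiv:1602.02430.

\bibitem{P17b}
G. Pisier, A note on Sidon sets in bounded orthonormal systems, arXiv:1704.02969 (2017).

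\bibitem{R75}
D. Rider, Randomly continuous functions and Sidon sets, \emph{Duke Math. J.} \textbf{42} (1975), 759--764.

\end{thebibliography}

\end{document}
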